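\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\curlyP}{\mathcal{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title{Alternating quotients of free groups\\ without Jordan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wilton proved that a finitely generated, infinite-index subgroup of a non-abelian free group can be separated, in an alternating or a symmetric quotient, from any finite set disjoint from it. We give a short, self-contained proof, valid in every rank and every sufficiently large degree. It makes no use of primitive permutation groups. The alternating group is recognised by writing down 3-cycles that generate it.
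\end{abstract}

\begin{definition}
Let $\curlyP$ be a class of groups. A subgroup $H$ of a group $\Gamma$ is \emph{$\curlyP$-separable} if, given finitely many elements $\gamma_1,\ldots,\gamma_n$ of $\Gamma\smallsetminus H$, some epimorphism $f$ from $\Gamma$ to a member of $\curlyP$ sends all of them outside $f(H)$.
\end{definition}

By a theorem of Marshall Hall \cite{hall}, finitely generated subgroups of free groups are separable in the class of finite groups. By a theorem of Katz and Magnus \cite{katz_magnus}, each non-trivial element of a non-abelian free group survives in an alternating quotient. Wilton \cite{wilton} showed that, for subgroups of infinite index, the two conclusions can be had at once. The purpose of this note is to give a simpler proof of his theorem, in the following form.

\begin{letterthm}\label{t: Alternating}
Suppose that $F$ is a non-abelian free group, of finite or infinite rank, that $H\leq F$ is finitely generated and has infinite index, and that $\gamma_1,\ldots,\gamma_n\in F\smallsetminus H$. Then, for every sufficiently large $k$, some epimorphism $f:F\to A_k$ sends all of $\gamma_1,\ldots,\gamma_n$ outside $f(H)$.
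\end{letterthm}

The same proof gives Wilton's companion result.

\begin{letterthm}\label{t: Symmetric}
Theorem \ref{t: Alternating} also holds with $S_k$ in place of $A_k$.
\end{letterthm}

\begin{remark}
The theorems of \cite{wilton} assert that some $k$ works, and their proofs produce a prime. The freedom to take any large $k$ costs nothing here, but it is not new: in finite rank it follows from \cite{buran_random} and, for $A_k$, from \cite{auinger_bors}.
\end{remark}

The earlier proofs that we know all construct a permutation action of $F$, show that it is primitive, and then quote one of Jordan's theorems on primitive groups. Wilton makes the degree prime and uses Jordan's theorem on minimal degree. So do Buran \cite{buran_coxeter} and Zhao and Zhang \cite{zhao_zhang}, in their extensions to right-angled Coxeter groups and to free products. Buran's probabilistic proof \cite{buran_random} rests on estimates of Dixon \cite{dixon} and on Jordan's theorem that a primitive group of degree $k$ containing a cycle of prime length at most $k-3$ contains $A_k$.

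The work closest to ours is that of Auinger and Bors \cite[Theorem 4.1]{auinger_bors}, who extend any finite, connected, incomplete inverse automaton to one with alternating transition group. Together with Hall's argument, this gives Theorem \ref{t: Alternating}. They supply one generator with a new cycle of large prime length, which can be isolated by taking a power. They then prove primitivity by an analysis of blocks and apply Jordan's theorem on cycles of prime length.

We use the same device of a new cycle of prime length. (Isolating such a cycle by a power is an old idea; see \cite{dixon,conder}.) The simplification comes from attaching the cycle at \emph{a single point} to an action that is \emph{already transitive}. The resulting group contains both the cycle and the old transitive group, so by conjugating we can move the point of attachment at will while the rest of the cycle stays fixed. The quotient of two of these conjugates is a 3-cycle, and the remaining ones carry it to a standard generating set of the alternating group. This calculation replaces both the proof of primitivity and Jordan's theorem.

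Section \ref{s: Permutations} contains the calculation. Section \ref{s: Hall} gives Hall's argument in the form that we need. In Section \ref{s: Alternating} we attach the cycle and deduce Theorems \ref{t: Alternating} and \ref{t: Symmetric}.

\section{Permutations and overlapping cycles}\label{s: Permutations}

Permutations are composed from right to left. A permutation of a set is also regarded as a permutation of any larger set, fixing the additional points.

We need one textbook fact: if $u,v$ are distinct points of a finite set $\Omega$, then the 3-cycles $(u\ v\ t)$, for $t\in\Omega\smallsetminus\{u,v\}$, generate $\Alt(\Omega)$. Indeed, the transpositions $(u\ t)$ generate $\Sym(\Omega)$, so the products $(u\ s)(u\ t)$ generate $\Alt(\Omega)$. Such a product equals $\rho_s\rho_t^{-1}$, where $\rho_t=(u\ t)(u\ v)$ is trivial if $t=v$ and is $(u\ v\ t)$ otherwise.

The following calculation is of a classical kind, and we claim no novelty for it in isolation.

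\begin{lemma}\label{l: Cycles}
Let $\Omega=Y\sqcup\{x_1,\ldots,x_q\}$ be finite, with $\#Y\geq 3$ and $q\geq 1$. If a subgroup $G$ of $\Sym(\Omega)$ contains the cycle
\[
c_y=(y\ x_1\ \ldots\ x_q)
\]
for every $y\in Y$, then $G$ contains $\Alt(\Omega)$.
\end{lemma}
\begin{proof}
Fix distinct $u,v\in Y$. Then $G$ contains
\[
c_vc_u^{-1}=(u\ v\ x_1)~.
\]
Let $y$ be any other point of $Y$; there is at least one. As $c_y$ fixes $u$ and $v$, conjugating by its powers shows that $(u\ v\ t)\in G$ for $t=y,x_1,\ldots,x_q$. Hence $(u\ v\ t)\in G$ for all $t\in\Omega\smallsetminus\{u,v\}$.
\end{proof}

\section{Hall's argument}\label{s: Hall}

Nothing in this section is new. It is the usual proof of Hall's theorem \cite{hall}, which Stallings \cite{stallings} expressed in terms of graphs.

Let $F$, $H$ and the $\gamma_i$ be as in Theorem \ref{t: Alternating}, and fix a basis $B$ of $F$. The group $F$ acts on the left on $F/H$, and we write $z_0$ for the coset $H$. Write the $\gamma_i$, and the members of a finite generating set of $H$, as words in $B^{\pm 1}$. Let $W$ consist of the empty word, these words and all their terminal segments, and consider the finite set
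\[
Z=\{wz_0\mid w\in W\}\subseteq F/H~.
\]

\begin{definition}\label{d: Completion}
A \emph{completion} of $Z$ is a homomorphism $f:F\to\Sym(\Omega)$, where $\Omega$ is a finite set containing $Z$, such that $f(\xi)(z)=\xi z$ whenever $\xi\in B$ and both $z$ and $\xi z$ lie in $Z$.
\end{definition}

The same condition then holds for $\xi\in B^{-1}$, by exchanging the roles of $z$ and $\xi z$.

\begin{lemma}\label{l: Separation}
If $f$ is a completion of $Z$, then $Z$ lies in a single orbit of $f(F)$, and no $f(\gamma_i)$ belongs to $f(H)$.
\end{lemma}
\begin{proof}
By induction on length, $f(w)(z_0)=wz_0$ for every $w\in W$. So $Z$ lies in the orbit of $z_0$. Moreover $z_0$ is fixed by the images of the generators of $H$, hence by $f(H)$, whereas $f(\gamma_i)(z_0)=\gamma_iz_0\neq z_0$.
\end{proof}

For each $\xi\in B$, the map $z\mapsto\xi z$ is an injection from $Z\cap\xi^{-1}Z$ to $Z$. As $Z$ is finite, we may extend it to a permutation $\sigma_\xi$ of $Z$. The assignment $\xi\mapsto\sigma_\xi$ defines a completion, and Hall's theorem follows. So far we have not used the hypotheses on the index of $H$ and the rank of $F$.

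\section{Alternating and symmetric quotients}\label{s: Alternating}

The main observation is that a transitive action becomes alternating or symmetric as soon as a fixed point of one generator is expanded into a long cycle of prime length.

\begin{lemma}\label{l: Expansion}
Let $g:F\to\Sym(Y)$ be a transitive action on a finite set with $\#Y\geq 3$. Suppose that $\beta\in B$, that $g(\beta)$ fixes $y_1\in Y$, and that $p$ is a prime greater than the length of every cycle of $g(\beta)$. Put
\[
\Omega=Y\sqcup\{x_1,\ldots,x_{p-1}\}~,\qquad c=(y_1\ x_1\ \ldots\ x_{p-1})~,
\]
and define $f:F\to\Sym(\Omega)$ by $f(\beta)=g(\beta)c$ and $f(\xi)=g(\xi)$ for all other $\xi\in B$. Then $f(F)$ contains $\Alt(\Omega)$.
\end{lemma}
\begin{proof}
The permutations $g(\beta)$ and $c$ have disjoint supports and coprime orders, so each is a power of their product $f(\beta)$. Therefore $f(F)$ contains both $c$ and $g(F)$. The group $g(F)$ is transitive on $Y$ and fixes every $x_j$, so conjugating $c$ by its elements gives $(y\ x_1\ \ldots\ x_{p-1})$ for every $y\in Y$. Now apply Lemma \ref{l: Cycles}.
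\end{proof}

It remains to add some points to $Z$, in order to provide the fixed point and to control the signs of the generators.

\begin{proof}[Proof of Theorems \ref{t: Alternating} and \ref{t: Symmetric}]
There are $\alpha\in B$ and $z_1\in Z$ with $\alpha z_1\notin Z$. Otherwise every basis element would permute the finite, non-empty set $Z$, which would then be the whole of the infinite orbit $F/H$. Choose $\beta\in B\smallsetminus\{\alpha\}$.

Let $d=\#Z$ and fix a prime $p>\max(d,3)$. For any $m\geq 4$, put $Y=Z\sqcup\{y_1,\ldots,y_m\}$. Define $g:F\to\Sym(Y)$ by $g(\xi)=\sigma_\xi\tau_\xi$ for $\xi\in B$, where
\[
\begin{array}{llll}
\tau_\alpha=(z_1\ y_1\ \ldots\ y_{m-1}) & \text{or} & (z_1\ y_1\ \ldots\ y_m)~, & \\[4pt]
\tau_\xi=(y_{m-1}\ y_m) & \text{or} & (y_{m-2}\ y_{m-1}\ y_m) & \text{for }\xi\neq\alpha~.
\end{array}
\]
In each line the two options have opposite signs, so we can prescribe the sign of each $g(\xi)$. Make them all even for Theorem \ref{t: Alternating}, and all odd for Theorem \ref{t: Symmetric}.

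On $Z$, each $g(\xi)$ agrees with $\sigma_\xi$, with the sole exception of $g(\alpha)$ at $z_1$, where Definition \ref{d: Completion} requires nothing. So $g$ is a completion, and $Z$ lies in one orbit by Lemma \ref{l: Separation}. Since $g(\alpha)$ sends $z_1\mapsto y_1\mapsto\cdots\mapsto y_{m-1}$ and $g(\beta)$ sends $y_{m-1}\mapsto y_m$, the action on $Y$ is transitive. Also $g(\beta)$ fixes $y_1$, and its cycles have length at most $\max(d,3)$.

Lemma \ref{l: Expansion} now gives a homomorphism $f:F\to\Sym(\Omega)$ whose image contains $\Alt(\Omega)$. As $p$ is odd, $c$ is even and $f(\xi)$ has the same sign as $g(\xi)$. So the image is $\Alt(\Omega)$ in the case of Theorem \ref{t: Alternating}, and $\Sym(\Omega)$ in the case of Theorem \ref{t: Symmetric}. As $c$ fixes $Z$ pointwise, $f$ is again a completion, so $f(\gamma_i)\notin f(H)$ for every $i$ by Lemma \ref{l: Separation}. Finally, as $m$ varies, the degree $k=\#\Omega=d+m+p-1$ takes every value from $d+p+3$ onwards.
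\end{proof}

\begin{remark}
To illustrate the construction, take $B=\{\alpha,\beta\}$, $H=\langle\beta\rangle$ and the single element $\gamma_1=\alpha$. Then $Z=\{z_0,z_1\}$ with $z_1=\alpha z_0$. With $p=5$ and $m=4$ we obtain
\[
f(\alpha)=(z_0\ z_1\ y_1\ y_2\ y_3)~,\qquad f(\beta)=(y_2\ y_3\ y_4)(y_1\ x_1\ x_2\ x_3\ x_4)~.
\]
These permutations generate $A_{10}$, and $z_0$ is fixed by $f(H)$ but moved by $f(\gamma_1)$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{auinger_bors}
Karl Auinger and Alexander Bors.
\newblock Formations of finite groups with the M.~Hall property.
\newblock arXiv:1803.04684, 2018.

\bibitem{buran_coxeter}
Michal Buran.
\newblock Alternating quotients of right-angled Coxeter groups.
\newblock arXiv:1906.00857, 2019.

\bibitem{buran_random}
Michal Buran.
\newblock Separability and randomness in free groups.
\newblock arXiv:2105.10540, 2021.

\bibitem{conder}
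Marston D.~E. Conder.
\newblock Generators for alternating and symmetric groups.
\newblock {\em Journal of the London Mathematical Society (2)}, 22:75--86, 1980.

\bibitem{dixon}
John~D. Dixon.
\newblock The probability of generating the symmetric group.
\newblock {\em Mathematische Zeitschrift}, 110:199--205, 1969.

\bibitem{hall}
Marshall Hall Jr.
\newblock Coset representations in free groups.
\newblock {\em Transactions of the American Mathematical Society}, 67:421--432, 1949.

\bibitem{katz_magnus}
Robert~A. Katz and Wilhelm Magnus.
\newblock Residual properties of free groups.
\newblock {\em Communications on Pure and Applied Mathematics}, 22:1--13, 1968.

\bibitem{stallings}
John~R. Stallings.
\newblock Topology of finite graphs.
\newblock {\em Inventiones Mathematicae}, 71(3):551--565, 1983.

\bibitem{wilton}
Henry Wilton.
\newblock Alternating quotients of free groups.
\newblock {\em L'Enseignement Math\'ematique (2)}, 58:49--60, 2012.
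\newblock arXiv:1005.0015.

\bibitem{zhao_zhang}
Dongxiao Zhao and Qiang Zhang.
\newblock Alternating and symmetric separability of free products.
\newblock arXiv:2604.17232, 2026.

\end{thebibliography}

\end{document}
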